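\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Optimal Open Addressing Without Reordering,\\ by Counting Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farach-Colton, Krapivin, and Kuszmaul proved that an open-addressed hash table can reach load factor $1-\delta$, without ever moving a key, with expected search cost $O(1)$ for an average key and expected search and insertion cost $O(\log\delta^{-1})$ for every key. We give a short proof of this theorem, valid for every table size and every $\delta\le 1/2$. The idea is to let a key's probe budget in a subarray depend on how many probes the subarray has received, instead of on how full it is. The central concentration argument of the original proof is then replaced by a count that holds on every execution.
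\end{abstract}

\section{Introduction}

This paper concerns the cost of finding keys in a nearly full hash table in which no key is ever moved. The optimal search bounds for this problem are known. We show that they can be derived from a counting argument, the coupon-collector estimate $(1-1/m)^{um}\le e^{-u}$, and one application of Markov's inequality.

\paragraph{Background.}
In \defn{open addressing without reordering}, keys arrive one at a time at an initially empty table of $n$ slots. Every key $x$ has a \defn{probe sequence} $h_1(x),h_2(x),\ldots$ of slots, and the sequences of different keys are independent and identically distributed. An insertion inspects some entries of this sequence, in any order, and stores $x$ permanently in a free one. If it chooses $h_k(x)$, then the \defn{probe complexity} of $x$ is $k$: a search that follows the sequence finds $x$ within $k$ steps. An \defn{amortized expected} bound applies to the average over all keys, and a \defn{worst-case expected} bound applies to each key separately.

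Confirming a conjecture of Ullman~\cite{Ullman}, Yao~\cite{Yao} showed that always taking the first free slot of the sequence forces amortized expected probe complexity $\Omega(\log\delta^{-1})$ at load factor $1-\delta$. The main theorem of Farach-Colton, Krapivin, and Kuszmaul~\cite[Theorem~1]{FKK24} is that a different rule, \defn{elastic hashing}, achieves $O(1)$. It also achieves worst-case expected probe complexity $O(\log\delta^{-1})$, which they prove optimal.

Elastic hashing fills subarrays $A_1,A_2,\ldots$ of geometrically decreasing size in turn. A key makes a limited number of probes in the current subarray, and spills into the next one if they all fail. The hard part of the analysis is to show that the next subarray does not become crowded too early. In~\cite{FKK24}, this is done by dividing the insertions into batches, dividing each batch into $O(\log\delta^{-1})$ time windows, and applying a Chernoff bound to the length of every window. The conclusion can fail, so the algorithm has an additional ``expensive case'' that the rest of the analysis must pay for.

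\begin{center}
\fbox{\parbox{0.88\textwidth}{\textbf{Question.} Can the probe budgets be chosen so that the next subarray \emph{never} becomes crowded, whatever the hash values are?}}
\end{center}

\paragraph{This paper: A deterministic bound on spills.}
In Section~\ref{sec:clocked}, we show that they can. This yields the theorem of~\cite{FKK24} in full, without its assumptions that $\delta^{-1}$ is a power of two and that $\delta$ is at least of order $1/n$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $n\ge1$ and $\delta\in(0,1/2]$, there is an open-addressed hash table without reordering that stores $n-\lfloor\delta n\rfloor$ keys in $n$ slots and has the following guarantees. Its amortized expected probe complexity is $O(1)$, and its worst-case expected probe complexity and worst-case expected insertion time are both $O(\log\delta^{-1})$.
\end{restatable}

We call the construction \defn{clocked hashing}, because each subarray has a clock that ticks once per probe, and the budgets are read off this clock. The proof needs no batch schedule, time windows, or Chernoff bounds. The algorithm has no failure state, and small subarrays need no separate treatment.

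\paragraph{Related work and sources of ideas.}
Clocked hashing is a variant of elastic hashing. From~\cite{FKK24} we take the halving subarrays, the two-dimensional probe sequence with cost $O(ij^2)$, the spill into the next subarray, and the shape of the budget, which grows quadratically up to a logarithmic cap. Cascades of shrinking tables go back at least to multilevel adaptive hashing~\cite{BK} and filter hashing~\cite{FPSS}. Our contribution is the probe clock and the analysis it permits. We do not revisit the greedy construction or the lower bounds of~\cite{FKK24}.

The same authors have since given two more constructions with optimal search bounds. The first is pretzel probing~\cite{FKK26a}; we rely on the summary of it in~\cite{FKK26b} and make no detailed comparison with its proof. The second~\cite[Theorem~1.2]{FKK26b} also achieves $O(1)$ expected insertion time, even at load factor $1$, a stronger guarantee that we do not recover. It is correspondingly more elaborate. Each subarray becomes a binary tree that fills from the bottom, insertions are divided into epochs and phases, and the analysis bounds the probability that a subtree is full after each phase. That schedule is also driven by a counter, but the counter counts insertions, whereas our argument depends on counting probes.

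Finally, the interlinear probing of Krapivin, Kuszmaul, and Wang~\cite{KKW} advances, as we do, as soon as its active layer is sufficiently full. Its overflow into the next layer is controlled by a Chernoff bound for geometric variables, with a fallback in case the bound fails.

\section{Clocked Hashing}\label{sec:clocked}

This section describes the hash table and proves its guarantees. No result from the papers above is used.

\mainthm*

We write $\log$ for $\log_2$, and we set $\lambda=\lceil 2\ln(2/\delta)\rceil$.

\paragraph{The algorithm.}
Number the slots $1,\ldots,n$, and partition them into the nonempty subarrays
\[
A_i=\{s\in\mathbb{Z} : n/2^i<s\le n/2^{i-1}\},\qquad 1\le i\le\lfloor\log n\rfloor+1.
\]
Let $m_i=|A_i|$. Every key $x$ has independent hash values $h_{i,j}(x)$, $j\ge1$, where $h_{i,j}(x)$ is uniform in $A_i$. Its probe sequence lists these values in increasing order of $ij^2$, with ties broken in a fixed way. The number of pairs with $ij^2\le K$ is at most $\sum_{j\ge1}K/j^2<2K$, so
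\begin{equation}\label{eq:rank}
\text{a key $x$ stored at $h_{i,j}(x)$ has probe complexity at most $2ij^2$.}
\end{equation}

Call $A_i$ \defn{open} if more than a $\delta/2$ fraction of its slots are free, and call the first open subarray \defn{active}. Each subarray has a \defn{clock}, initially $0$. To insert $x$ when $A_i$ is active, do the following for $j=1,2,\ldots$ until $x$ is stored.
\begin{enumerate}
\item Make a \defn{clocked probe}: advance the clock of $A_i$ by $1/m_i$, inspect $h_{i,j}(x)$, and store $x$ there if the slot is free.
\item If the slot was occupied, let $u$ be the new clock reading. If
\[
\text{(a)}\quad j\ge 12(1+u)^2,\qquad\text{or}\qquad
\text{(b)}\quad j\ge 12\lambda\ \text{ and }\ u\le\lambda,
\]
then $x$ \defn{spills}: store it in the first free slot among $h_{i+1,1}(x),h_{i+1,2}(x),\ldots$. These probes advance no clock.
\end{enumerate}
Since slots are never freed, the active index never decreases. Hence, while $A_i$ is active, $A_{i+1}$ holds only keys that spilled from $A_i$, and all later subarrays hold no keys. Lemmas~\ref{lem:spill} and~\ref{lem:active} show that a spilled key always has room and that an active subarray always exists, so every insertion terminates with probability $1$.

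Between insertions, the algorithm needs only four counters: the active index $i$, the number of clocked probes to $A_i$, and the numbers of keys in $A_i$ and $A_{i+1}$. It performs $O(1)$ arithmetic operations per probe, so we measure insertion time in probes.

\paragraph{Why count probes?}
When the clock reads $u$, the free fraction $\epsilon$ of the subarray should be roughly $e^{-u}$. Rules (a) and (b) therefore imitate the budget $\Theta(\min(\log^2\epsilon^{-1},\log\delta^{-1}))$ of elastic hashing. The difference appears when a key is unlucky. Failed probes leave $\epsilon$ unchanged, so a budget based on $\epsilon$ lets any number of keys fail in a row. Failed probes do advance the clock, and an interval of clock time contains only so many probes. This limits the number of spills outright.

After that, the two rules have separate jobs. Rule (a) allows a long run of probes only when it is unlikely to succeed, which keeps searches cheap. Rule (b) keeps insertions cheap until time $\lambda$, by which point the subarray is unlikely to be open.

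\paragraph{Algorithm analysis.}
The first two lemmas hold for every choice of hash values.

\begin{lemma}\label{lem:spill}
At most $m_i/6$ keys spill from $A_i$. Whenever one does, $A_{i+1}$ exists and is at most half full, even after receiving the key.
\end{lemma}

\begin{proof}
Give the $t$-th clocked probe to $A_i$ the weight $(1+t/m_i)^{-2}$. The total weight is at most $\int_0^\infty(1+t/m_i)^{-2}\,dt=m_i$. A key that spills by rule (a) at reading $u$ has made at least $12(1+u)^2$ clocked probes, each of weight at least $(1+u)^{-2}$. So there are at most $m_i/12$ such keys. A key that spills by rule (b) has made at least $12\lambda$ of the first $\lambda m_i$ clocked probes. So there are at most $m_i/12$ of these as well.

If any key spills, then $m_i\ge6$. Halving an even element of $A_i$ gives an element of $A_{i+1}$, so $m_{i+1}\ge\lfloor m_i/2\rfloor\ge m_i/3$. This is at least twice the number of spills.
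\end{proof}

From now on, fix a key $x$, and let $F$ be the number of free slots in the table when $x$ arrives. The value of $F$ is not random, and $F\ge\lfloor\delta n\rfloor+1>\delta n$. Let $I$ be the set of subarray indices $i$ with
\[
\log(n/F)-1<i<\log(n/F)+2 .
\]
Then $|I|\le3$.

\begin{lemma}\label{lem:active}
When $x$ arrives, there is an active subarray, and its index lies in $I$.
\end{lemma}

\begin{proof}
The subarrays that are not open contain at most $\delta n/2<F/2$ free slots, so the open ones contain more than $F/2$. If $A_i$ is the first open subarray, then these slots all have numbers at most $n/2^{i-1}$, giving $F/2<n/2^{i-1}$. On the other hand, the $\lfloor n/2^{i+1}\rfloor$ slots of $A_{i+2},A_{i+3},\ldots$ are free, and so is some slot of $A_i$, giving $F>n/2^{i+1}$.
\end{proof}

We next relate the clock to the number of free slots. For real $u$, let $\epsilon_i(u)$ be the free fraction of $A_i$ at the first moment when its clock reads at least $u$, or $0$ if that moment never comes. Here Step~1 is regarded as a single indivisible action.

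\begin{lemma}\label{lem:coupon}
For all $i$ and $u$, we have $\E[\epsilon_i(u)]\le e^{-u}$.
\end{lemma}

\begin{proof}
This is trivial for $u\le0$, so let $u>0$. A slot is always occupied after it has been probed. Thus a slot of $A_i$ contributes to $\epsilon_i(u)$ only if the first $\lceil um_i\rceil$ clocked probes to $A_i$ all take place and all miss it. Each probe reads a fresh hash value, which is uniform in $A_i$ conditioned on the past. The event therefore has probability at most $(1-1/m_i)^{\lceil um_i\rceil}\le e^{-u}$. Averaging over the slots gives the claim.
\end{proof}

Combining this estimate with rule (a) bounds the cost of searching for $x$.

\begin{lemma}\label{lem:search}
The expected probe complexity of $x$ is $O(1+\log(n/F))$.
\end{lemma}

\begin{proof}
Fix $i\in I$ and $j\ge0$, and put $u_j=\sqrt{j/12}-1$. By rule (a), $x$ makes a $(j+1)$-st clocked probe to $A_i$ only if the clock already exceeds $u_j$. (For $j=0$ this is automatic.) If the probe is made, then its success probability, conditioned on the past, is the current free fraction of $A_i$, which is at most $\epsilon_i(u_j)$. So the probability that the probe is made and stores $x$ is at most $\E[\epsilon_i(u_j)]\le e^{-u_j}$.

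By Lemma~\ref{lem:spill}, the probability that $x$ spills from $A_i$ and is stored by its $(j+1)$-st probe to $A_{i+1}$ is at most $2^{-j}$. By Lemma~\ref{lem:active}, these two kinds of events cover all outcomes. Using~\eqref{eq:rank}, the expected probe complexity is at most
\[
\sum_{i\in I}2(i+1)\sum_{j\ge0}(j+1)^2\left(e^{1-\sqrt{j/12}}+2^{-j}\right).
\]
The inner series converges to an absolute constant, and $I$ has at most three elements, each less than $\log(n/F)+2$.
\end{proof}

Combining the same estimate with rule (b) bounds the cost of inserting $x$.

\begin{lemma}\label{lem:insert}
The insertion of $x$ makes at most $12\lambda+5$ probes in expectation.
\end{lemma}

\begin{proof}
Call a clocked probe \defn{late} if the clock reads more than $\lambda$ after it. By rule (b), $x$ makes at most $12\lambda$ clocked probes that are not late. By Lemma~\ref{lem:spill}, a spill costs at most $2$ probes in expectation.

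Fix $i\in I$. Since $\lambda m_i$ is an integer, $x$ can make a late probe to $A_i$ only if $A_i$ was still open when its clock read exactly $\lambda$. By Markov's inequality and Lemma~\ref{lem:coupon}, this has probability
\[
\Pr[\epsilon_i(\lambda)>\delta/2]\le(2/\delta)\,e^{-\lambda}\le\delta/2 .
\]
The active subarray stays open until $x$ is stored, so each late probe succeeds with conditional probability more than $\delta/2$. Given that $x$ makes a late probe to $A_i$, it therefore makes at most $2/\delta$ of them in expectation. Summing over $I$, the expected number of late probes is at most $3\cdot(\delta/2)\cdot(2/\delta)=3$.
\end{proof}

It remains only to collect the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm never moves a stored key. Since $n/F<\delta^{-1}$ and $\lambda=O(\log\delta^{-1})$, Lemmas~\ref{lem:search} and~\ref{lem:insert} give the two worst-case expected bounds. There are at least $n/2$ keys, and they have distinct values of $F$. By Lemma~\ref{lem:search} and the inequality $n^n/n!\le e^n$, the amortized expected probe complexity is at most
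\[
\frac{2}{n}\sum_{F=1}^{n}O\!\left(1+\log\frac nF\right)
=O\!\left(1+\frac1n\log\frac{n^n}{n!}\right)=O(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing.
In \emph{Proc.\ SODA}, 1990.

\bibitem{FKK24}
M.~Farach-Colton, A.~Krapivin, and W.~Kuszmaul.
Optimal bounds for open addressing without reordering.
In \emph{Proc.\ FOCS}, pages 594--605, 2024. arXiv:2501.02305.

\bibitem{FKK26a}
M.~Farach-Colton, A.~Krapivin, and W.~Kuszmaul.
Greedy open addressing revisited: Beyond Yao's lower bound.
In \emph{Proc.\ STOC}, 2026.

\bibitem{FKK26b}
M.~Farach-Colton, A.~Krapivin, and W.~Kuszmaul.
Incremental open addressing has no time-space tradeoff.
arXiv:2611.04186, 2026.

\bibitem{FPSS}
D.~Fotakis, R.~Pagh, P.~Sanders, and P.~Spirakis.
Space efficient hash tables with worst case constant access time.
\emph{Theory of Computing Systems}, 38(2):229--248, 2005.

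\bibitem{KKW}
A.~Krapivin, W.~Kuszmaul, and Y.~Wang.
Linear probing with non-greedy insertions.
arXiv:2607.17494, 2026.

\bibitem{Ullman}
J.~D. Ullman.
A note on the efficiency of hashing functions.
\emph{Journal of the ACM}, 19(3):569--575, 1972.

\bibitem{Yao}
A.~C. Yao.
Uniform hashing is optimal.
\emph{Journal of the ACM}, 32(3):687--693, 1985.

\end{thebibliography}

\end{document}
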